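\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ez}{\epsilon}
\newcommand{\oF}{\overline F}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the large deviation rates for heavy-tailed\\[3pt]
sums indexed by a Galton-Watson process}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\{Z_n\}$ be a super-critical Galton-Watson process in the Schr\"oder case, and let
$S_k$ be a random walk attracted to an $\alpha$-stable law, $0<\alpha<2$. H.~He
determined the rate of decay of $P(S_{Z_n}/Z_n\geq\ez_n)$. We give a short proof of his
theorem. It uses no local estimate for $Z_n$, no Fuk-Nagaev inequality and no big-jump
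theorem for random walks. It also needs fewer assumptions, and it replaces his upper and
lower bounds by an asymptotic equivalence.
\end{abstract}

\noindent\textit{Key words and phrases.} Galton-Watson process, large deviation, stable
law, regular variation, Schr\"oder constant, Lotka-Nagaev estimator.

\smallskip
\noindent\textit{AMS subject classifications.} 60J80, 60F10

\section{Introduction and Main Results}

\subsection{Motivation}

Consider a Galton-Watson process $(Z_n)_{n\geq0}$ with $Z_0=1$, offspring law $\{p_k\}$
and mean $m\in(1,\infty)$. Independently of it, let $X_1,X_2,\dots$ be i.i.d.\ random
variables with partial sums $S_k$. For a positive sequence $\ez_n$, put
\[
\Pi_n=P(S_{Z_n}/Z_n\geq\ez_n).
\]
When $X_1$ has the law of $Z_1-m$, this is the probability that the Lotka-Nagaev
estimator $Z_{n+1}/Z_n$ exceeds $m$ by at least $\ez_n$.

The limit law of this estimator goes back to Nagaev \cite{Na67}. Its large deviations at
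a fixed level were studied by Athreya \cite{A94} and by Ney and Vidyashankar \cite{NV03}.
Fleischmann and Wachtel \cite{FW08} treated general summands of finite variance with
$\ez_n\to0$, and He \cite{He16} extended their results to stable domains of attraction.
His main result consists of Theorems 1.5 and 1.6 of \cite{He16}, in the numbering of the
arXiv version, which we follow throughout.

The proof in \cite{He16}, like that in \cite{FW08}, cuts the series
$\sum_kP(Z_n=k)P(S_k\geq\ez_nk)$ into several ranges of $k$. The first factor is handled
by the local limit theorem of \cite{FW07} and the local bounds of \cite{FW08}. The second
is handled by several Fuk-Nagaev inequalities and by the big-jump theorems of
\cite{CH98,DDS08,R97}. One must then check that the relevant values of $k$ lie in the
domain where those theorems apply.

Our purpose is to prove the theorem without these tools. We rely on two observations.
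First, we split the event, according to whether some summand is large, instead of
splitting the range of $k$. Each of the two parts lives on a single scale of $Z_n$ and
can be treated by dominated convergence, so the big-jump domain never has to be located.
Second, if $W=\lim Z_n/m^n$, then $m^nW$ is itself a sum of $Z_n$ i.i.d.\ variables. The
law of large numbers therefore allows us to replace $Z_n$ by $m^nW$, even on the rare
event that $Z_n$ is small.

Several ingredients are classical. Splitting by the largest summand is the usual route to
big-jump asymptotics; see Heyde \cite{Hey68} and the short proof of Pinelis \cite{Pi21}.
For non-random sums in the Gaussian domain, Berger, Birkner and Yuan \cite{BBY23} evaluate
the two parts separately, as we do. Lemma \ref{lemR} combines the stopping-time argument
of Hoffmann-J{\o}rgensen \cite{HJ74} with a maximal inequality of Pruitt \cite{Pr81}. The
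use of Jensen's inequality for harmonic moments can be found in Huang and Liu
\cite{HL12}. Lemma \ref{lemT} is a smoothed form of the relation
$P(Z_n\leq k)\sim P(m^nW\leq k)$ of \cite{FW07}, for which we give a direct argument. All
four of our lemmas are proved in full.

Sections \ref{secA} and \ref{secM} contain the assumptions and the statements. The proof
of the main theorem consists of Sections \ref{secP} and \ref{secMain}. The last two
subsections deduce the other theorems of \cite{He16} from the same lemmas. Positive
constants $C,c$ do not depend on $n$, $k$ or $x$.

\subsection{Basic Assumptions}\label{secA}

Write $\oF(x)=P(X_1\geq x)$, $H(x)=P(|X_1|\geq x)$ and
$\mu(i;x)=E[X_1^i;|X_1|\leq x]$. The following is in force throughout.

\medskip
\noindent\textbf{Assumption A:}
\begin{itemize}
\item $p_0=0$, $0<p_1<1$ and $E[Z_1\log Z_1]<\infty$;
\item $\oF(x)\sim x^{-\beta}L(x)$, with $\beta>0$ and $L$ slowly varying;
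\item $S_k/b(k)$ converges in law to a non-degenerate $\alpha$-stable variable $U$, where
$0<\alpha<2$ and $b$ is increasing and regularly varying of index $1/\alpha$;
\item $E[X_1]=0$ if $\alpha>1$, and $\mu(1;x)=0$ for all $x>0$ if $\alpha=1$.
\end{itemize}

\begin{remark}
These conditions follow from Assumptions A and B of \cite{He16}. For $\alpha=1$, the
strict stability assumed there makes the two tails balanced, and in that case
$\mu(1;x)=0$ is assumed there too. The other conditions of \cite{He16} are not needed
for our main theorem.
\end{remark}

We use two groups of classical facts, both of which are also used in \cite{He16}.

\medskip
\noindent\textit{Regular variation} (\cite[Chapter XVII]{F71}, \cite[Section 1.5]{BGT89}).
The function $H$ is regularly varying of index $-\alpha$, the ratio $\oF(x)/H(x)$ has a
limit $p_+\in[0,1]$, and $xH(b(x))$ has a finite positive limit. Karamata's theorem and
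the last item of Assumption A give
\begin{equation}\label{kar}
x^{-2}\mu(2;x)+x^{-1}|\mu(1;x)|\leq CH(x),\qquad x>0.
\end{equation}
Let $(f,\rho)$ be $(\oF,\beta)$ or $(H,\alpha)$. Then $f(wx)/f(x)\to w^{-\rho}$ locally
uniformly in $w>0$, and for each $\eta>0$ we have Potter's bound
\begin{equation}\label{potter}
f(wx)\leq Cf(x)\max(w^{-\rho-\eta},w^{-\rho+\eta}),\qquad x\geq1,\ w>0.
\end{equation}
(When $wx<1$, use $f(wx)\leq1\leq Cf(x)x^{\rho+\eta}$.)

\medskip
\noindent\textit{The martingale limit} (\cite[Chapter I]{AN72}, \cite{D71,BB93}). Define
the Schr\"oder constant $\gamma>0$ by $p_1=m^{-\gamma}$. The martingale $W_n=Z_n/m^n$
converges a.s.\ and in $L^1$ to a variable $W>0$ with mean $1$. This variable has a
continuous density $\omega$ on $(0,\infty)$, and
\begin{equation}\label{omega}
0<c_-:=\liminf_{u\downarrow0}u^{1-\gamma}\omega(u)\leq
c_+:=\limsup_{u\downarrow0}u^{1-\gamma}\omega(u)<\infty .
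\end{equation}
In particular, $P(W\leq u)\leq Cu^\gamma$ for all $u>0$, and $E[W^{-q}]<\infty$ for
$0<q<\gamma$.

\subsection{Main Results}\label{secM}

Put
\[
x_n=\ez_nm^n,\qquad B_n=m^n\oF(x_n)\sim \ez_n^{-\beta}m^{(1-\beta)n}L(\ez_nm^n),
\qquad I_\beta=E[W^{1-\beta}],
\]
where the equivalence holds when $x_n\to\infty$. If $\alpha>1$ and $\ez_n\to0$, there is
a second scale. Since $x/b(x)$ is regularly varying of positive index, there is an
asymptotically unique sequence $l_n\to\infty$ with $\ez_nl_n\sim b(l_n)$
\cite[Theorem 1.5.12]{BGT89}. Take $U$ independent of $W$, and put
\[
Y=(U^+)^{\alpha/(\alpha-1)},\qquad A_n=(l_n/m^n)^\gamma,\qquad
\Lambda_n=P(m^nW\leq l_nY),
\]
\[
V_I=c_-\int_0^\infty u^{\gamma-1}P(Y\geq u)\,du,\qquad
V_S=c_+\int_0^\infty u^{\gamma-1}P(Y\geq u)\,du.
\]
The quantities $l_n$, $I_\beta$, $V_I$ and $V_S$ are those of \cite{He16}. We begin with
the main case, $\gamma>\beta-1$.

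\begin{theorem}\label{main}
Suppose that $\gamma>\beta-1$ and $\ez_nm^n/b(m^n)\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha<1$ or $p_+>0$, then $\Pi_n\sim I_\beta B_n$.
\item[(ii)] If $\alpha>1$, $p_+=0$ and $\ez_n\to0$, then
$\Pi_n\sim I_\beta B_n+\Lambda_n$, and
\begin{equation}\label{VV}
0<V_I\leq\liminf_{n\to\infty}\Lambda_n/A_n\leq
\limsup_{n\to\infty}\Lambda_n/A_n\leq V_S<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

He distinguishes three regimes by means of
$\chi_n=b(l_n)^\gamma x_n^{\beta-\gamma}/(m^nL(x_n))$. As $b(l_n)\sim\ez_nl_n$, we have
$\chi_n\sim A_n/B_n$, so the next statement is immediate.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}(ii), suppose that $\chi_n\to y\in[0,\infty]$. If
$y=0$, then $\Pi_n\sim I_\beta B_n$. If $0<y\leq\infty$, then
\[
V_I+I_\beta/y\leq\liminf_{n\to\infty}\Pi_n/A_n\leq
\limsup_{n\to\infty}\Pi_n/A_n\leq V_S+I_\beta/y .
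\]
\end{corollary}

\begin{remark}
Theorem \ref{main}(i) contains Theorems 1.5 and 1.6(iv) of \cite{He16}, and it does not
require $\ez_n$ to converge. Corollary \ref{cor} gives Theorem 1.6(i)--(iii) there. In
part (iii) of that theorem, $I_\beta/y$ is printed as $yI_\beta$. This is a slip, as
comparison with the case $y=\infty$ also suggests.
\end{remark}

We turn to the case $\gamma=\beta-1$, which is stated in \cite{He16} with the proofs
omitted. Put
\[
B_n^*=\ez_n^{-\beta}m^{-\gamma n}\sum_{1\leq k\leq m^n}L(\ez_nk)/k .
\]

\begin{theorem}\label{crit}
Suppose that $\gamma=\beta-1$, that $\ez_nm^n/b(m^n)\to\infty$, and that $L$ and $1/L$
are bounded on compact subsets of $[0,\infty)$. Consider the cases
\begin{enumerate}
\item[(a)] $\alpha<1$;
\item[(b)] $p_+>0$, $\ez_n=\ez$ is constant, and $\sum_kL(k)/k=\infty$;
\item[(c)] $1<\alpha<\beta$ and $\ez_n\to0$.
\end{enumerate}
There are numbers $c_n$, with all limit points in $[c_-,c_+]$, such that
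$\Pi_n\sim c_nB_n^*$ in cases (a) and (b), and $\Pi_n\sim c_nB_n^*+\Lambda_n$ in case
(c). In case (c), (\ref{VV}) holds as well.
\end{theorem}

\begin{remark}
In (a) and (b) the boundedness condition is no restriction, since $L$ can be modified on
a compact set. The theorem gives Theorems 1.10 and 1.11 of \cite{He16}, where
$\pi_n=A_n/B_n^*$, with three corrections. As above, $y$ should read $1/y$. The span $d$
of the offspring law should not appear as a factor, because $Z_n$ charges only one
residue class modulo $d$. Finally, the series in (b) has to diverge; otherwise the next
theorem applies.
\end{remark}

The last statement covers the case $\gamma<\beta-1$ and the ordinary deviations. Its two
parts are Theorems 1.13 and 1.16 of \cite{He16}.

\begin{theorem}\label{rest}
\begin{enumerate}
\item[(i)] Suppose that $\alpha>1$, $\ez_n=\ez>0$ and $E[(X_1^+)^{1+\gamma}]<\infty$; the
last condition holds if $\gamma<\beta-1$. Then, with $q_k=\lim_nm^{\gamma n}P(Z_n=k)$,
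\[
\lim_{n\to\infty}m^{\gamma n}\Pi_n=\sum_{k\geq1}q_kP(S_k\geq\ez k)<\infty .
\]
\item[(ii)] If the $\ez_n$ are real and $\ez_nm^n/b(m^n)\to x\in\mathbb R$, then
$\Pi_n\to P(U\geq xW^{1-1/\alpha})$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{secP}

\subsection{Sums with and without a large summand}

Fix an integer $r\geq2$, to be chosen later, and let $\theta=1/(2r)$. Constants may depend
on $r$. With $M_k=\max_{i\leq k}X_i$ and $S_k^*=\max_{j\leq k}S_j$, define
\[
J(k,x)=P(S_k\geq x,\ M_k\geq\theta x),\qquad R(k,x)=P(S_k\geq x,\ M_k<\theta x).
\]

\begin{lemma}\label{lemJ}
For all $k\geq1$ and $x>0$, we have $J(k,x)\leq k\oF(\theta x)$. If $k\to\infty$ and
$x/b(k)\to\infty$, then $J(k,x)\sim k\oF(x)$.
\end{lemma}

\begin{proof}
The first claim is the union bound. For the second, apply Bonferroni's inequalities to
the events $\{X_i\geq\theta x,\ S_k\geq x\}$, $i\leq k$. Each has probability
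$E[\oF(\zeta x)]$, where $\zeta=\max(\theta,1-S_{k-1}/x)$. Hence
\[
0\leq kE[\oF(\zeta x)]-J(k,x)\leq(k\oF(\theta x))^2 .
\]
The right side is $o(k\oF(x))$, because $\oF(\theta x)\leq C\oF(x)$ and
$k\oF(x)\leq kH(x)\to0$. Moreover $\zeta\to1$ in probability. So the ratio
$\oF(\zeta x)/\oF(x)$, which is bounded by $C$, tends to $1$ in probability and therefore
in mean.
\end{proof}

\begin{lemma}\label{lemR}
For all $k\geq1$ and $x>0$,
\begin{align}
R(k,x)&\leq P(S_k^*\geq\theta x)^r,\label{HJ}\\
P(S_k^*\geq x)&\leq CkH(x),\label{max1}\\
P(S_k^*\geq x)&\leq kE[\min(X_1^+/x,1)].\label{max2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau_0=0$ and $\tau_i=\inf\{j>\tau_{i-1}:S_j-S_{\tau_{i-1}}\geq\theta x\}$. On
$\{M_k<\theta x\}$ we have $S_{\tau_i}-S_{\tau_{i-1}}<2\theta x$ whenever $\tau_i\leq k$.
So if exactly $i<r$ of the times $\tau_1,\tau_2,\dots$ are at most $k$, then
$S_k<(2i+1)\theta x<x$. The event defining $R(k,x)$ thus forces each of the first $r$
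gaps $\tau_i-\tau_{i-1}$ to be at most $k$. The strong Markov property gives (\ref{HJ}).

If $k|\mu(1;x)|>x/2$, then $kH(x)\geq c$ by (\ref{kar}), and (\ref{max1}) is trivial.
Otherwise, Kolmogorov's inequality for the variables $X_i1_{\{|X_i|\leq x\}}$ gives
$P(S_k^*\geq x)\leq kH(x)+4k\mu(2;x)/x^2$, and (\ref{kar}) applies again.

Finally, $S_k^*\geq x$ implies $\sum_{i\leq k}\min(X_i^+/x,1)\geq1$, so (\ref{max2}) is
Markov's inequality.
\end{proof}

\subsection{Small values of $Z_n$}

Let $T_k$ be the sum of the first $k$ terms of a sequence of independent copies of $W$,
independent of $Z_n$. By the branching property,
\begin{equation}\label{branch}
m^nW\overset{d}{=}T_{Z_n}.
\end{equation}

\begin{lemma}\label{lemS}
For all $n\geq0$ and $z>0$, we have $P(Z_n\leq z)\leq C(z/m^n)^\gamma$.
\end{lemma}

\begin{proof}
Markov's inequality gives $P(T_{\lfloor z\rfloor}\leq2z)\geq1/2$. Since $T_k$ increases
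with $k$,
\[
\tfrac12P(Z_n\leq z)\leq P(T_{Z_n}\leq2z)=P(W\leq2z/m^n)\leq C(z/m^n)^\gamma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemT}
Let $t_n\to\infty$ with $\delta_n:=t_n/m^n\to0$, and let $G$ be continuous on
$(0,\infty)$. Suppose that functions $g_n$ on the positive integers satisfy
\begin{gather}
g_n(k_n)\to G(u)\quad\text{whenever }k_n/t_n\to u\in(0,\infty),\label{conv}\\
0\leq g_n(k)\leq C\min\{1,(k/t_n)^{-\gamma-1}\}.\label{dom}
\end{gather}
Then $E[g_n(Z_n)]=E[G(W/\delta_n)]+o(\delta_n^\gamma)$. Moreover
$\Gamma:=\int_0^\infty u^{\gamma-1}G(u)\,du$ is finite, and every limit point of
$\delta_n^{-\gamma}E[G(W/\delta_n)]$ lies in $[c_-\Gamma,c_+\Gamma]$.
\end{lemma}

\begin{proof}
Passing to the limit in (\ref{dom}) gives $0\leq G(u)\leq C\min(1,u^{-\gamma-1})$, so
$\Gamma<\infty$. Put $h_n(k)=E[G(T_k/t_n)]$. By (\ref{branch}),
$E[h_n(Z_n)]=E[G(W/\delta_n)]$.

The functions $h_n$ also satisfy (\ref{conv}), by the law of large numbers. They satisfy
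(\ref{dom}) because they are bounded and
\[
h_n(k)\leq C(k/t_n)^{-\gamma-1}+CP(T_k\leq k/2).
\]
Here $P(T_k\leq k/2)\leq(e^{s/2}E[e^{-sW}])^k\leq e^{-ck}$ for a small fixed $s>0$, and
$e^{-ck}\leq C(k/t_n)^{-\gamma-1}$ once $t_n\geq1$.

For $j\in\mathbb Z$, let $\Delta_{n,j}$ be the maximum of $|g_n(k)-h_n(k)|$ over
$2^{j-1}<k/t_n\leq2^j$, or $0$ if there is no such $k$. By Lemma \ref{lemS},
\[
\delta_n^{-\gamma}E|g_n(Z_n)-h_n(Z_n)|\leq C\sum_{j\in\mathbb Z}2^{j\gamma}\Delta_{n,j}.
\]
Each term tends to $0$, by (\ref{conv}) and compactness of $[2^{j-1},2^j]$. Each is at
most $C\min(2^{j\gamma},2^{-j})$, by (\ref{dom}). Dominated convergence proves the first
claim.

For the last claim, put $v(s)=s^{1-\gamma}\omega(s)$, which is bounded on $(0,1]$. On
$\{W>1\}$ we have $G(W/\delta_n)\leq C\delta_n^{\gamma+1}$. Hence
\[
\delta_n^{-\gamma}E[G(W/\delta_n)]
=\int_0^{1/\delta_n}u^{\gamma-1}G(u)\,v(\delta_nu)\,du+O(\delta_n).
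\]
Now apply Fatou's lemma and its reverse form, using (\ref{omega}).
\end{proof}

\section{Proofs}

Write $J_n(k)=J(k,\ez_nk)$ and $R_n(k)=R(k,\ez_nk)$. Conditioning on $Z_n$ gives
\begin{equation}\label{split}
\Pi_n=E[J_n(Z_n)]+E[R_n(Z_n)].
\end{equation}
We take $n$ large whenever necessary.

\subsection{Proof of Theorem \ref{main}}\label{secMain}

Since $x_n/b(m^n)\to\infty$, we have $x_n\to\infty$ and $B_n\leq m^nH(x_n)\to0$. Step 1
treats the first term of (\ref{split}) for any $r$. Steps 2--4 treat the second term, and
choose $r$, in three cases which together cover the theorem.

\medskip
\noindent\textit{Step 1: $E[J_n(Z_n)]\sim I_\beta B_n$.} Choose $q$ with
$\max(0,\beta-1)<q<\gamma$. By Lemma \ref{lemJ}, (\ref{potter}) and Jensen's inequality,
\[
\frac{J_n(Z_n)}{B_n}\leq\xi_n:=\frac{W_n\oF(\theta W_nx_n)}{\oF(x_n)}
\leq C(W_n+W_n^{-q})\leq CE[W+W^{-q}\mid Z_0,\dots,Z_n].
\]
As $W+W^{-q}$ is integrable, the $\xi_n$ are uniformly integrable. Almost surely
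$W_n\to W\in(0,\infty)$, so that $Z_n\to\infty$ and $\ez_nZ_n/b(Z_n)\to\infty$. Lemma
\ref{lemJ} then gives
\[
\frac{J_n(Z_n)}{B_n}\sim\frac{W_n\oF(W_nx_n)}{\oF(x_n)}\to W^{1-\beta}\qquad\text{a.s.}
\]
Taking expectations proves the claim.

\medskip
\noindent\textit{Step 2: $E[R_n(Z_n)]=o(B_n)$ if $p_+>0$ or $\beta<1$.} Here
$P(S_k^*\geq x)\leq Ck\oF(x)$ for all $x>0$. For $p_+>0$ this is (\ref{max1}). For
$\beta<1$ it follows from (\ref{max2}), since
$E[\min(X_1^+/x,1)]=x^{-1}\int_0^x\oF(y)\,dy\leq C\oF(x)$ by Karamata's theorem. With
$r=2$, (\ref{HJ}) gives $R_n(Z_n)\leq\min(1,CB_n\xi_n)^2$. Therefore
\[
E[R_n(Z_n)]/B_n\leq CE[\xi_n\min(1,B_n\xi_n)]\to0,
\]
because $B_n\to0$ and the $\xi_n$ are uniformly integrable.

\medskip
\noindent\textit{Step 3: $E[R_n(Z_n)]=o(B_n)$ if $\alpha<1\leq\beta$.} Fix
$a\in(\alpha,1)$. Then $x_n\geq b(m^n)\geq m^{n/a}$, and so $\ez_n\geq x_n^{1-a}$. Choose
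$r$ with $(r-1)(1-a)>\beta$, and let $t=1-1/r$. As $t<1\leq\beta$, we have
$E[\min(X_1^+/x,1)]\leq x^{-t}E[(X_1^+)^t]\leq Cx^{-t}$. By (\ref{HJ}) and (\ref{max2}),
\[
R_n(k)\leq C\big(k(\ez_nk)^{-t}\big)^r=Ck\ez_n^{1-r}.
\]
Hence $E[R_n(Z_n)]\leq Cm^nx_n^{-(r-1)(1-a)}=o(B_n)$. Steps 1--3 prove (i).

\medskip
\noindent\textit{Step 4: $E[R_n(Z_n)]\sim\Lambda_n$ and (\ref{VV}) hold if $\alpha>1$,
$p_+=0$ and $\ez_n\to0$.} We apply Lemma \ref{lemT} with $t_n=l_n$, $g_n=R_n$ and
\[
G(u)=P(Y\geq u)=P(U\geq u^{1-1/\alpha}).
\]
The function $G$ is continuous and positive, since $U$ has a density and is unbounded
above. We have $l_n/m^n\to0$, because $x/b(x)$ is regularly varying of positive index and
$(m^n/b(m^n))/(l_n/b(l_n))\sim x_n/b(m^n)\to\infty$.

If $k_n/l_n\to u\in(0,\infty)$, then $\ez_nk_n/b(k_n)\to u^{1-1/\alpha}$, so
$P(S_{k_n}\geq\ez_nk_n)\to G(u)$. Since $p_+=0$, we also have
$J_n(k_n)\leq k_n\oF(\theta\ez_nk_n)=o(k_nH(b(k_n)))=o(1)$. This proves (\ref{conv}).

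Next fix $a\in(1,\alpha)$ and choose $r$ with $r(a-1)\geq\gamma+1$. For $u=k/l_n\geq1$,
(\ref{HJ}), (\ref{max1}) and (\ref{potter}) give
\begin{equation}\label{Rbound}
R_n(k)\leq C\big(kH(\theta\ez_nk)\big)^r\leq C\big(u^{1-a}\,l_nH(\ez_nl_n)\big)^r
\leq Cu^{-\gamma-1},
\end{equation}
because $\ez_nl_n\sim b(l_n)$ makes $l_nH(\ez_nl_n)$ bounded. As $R_n\leq1$, this proves
(\ref{dom}).

Here $\delta_n^\gamma=A_n$ and $E[G(W/\delta_n)]=\Lambda_n$. Lemma \ref{lemT} thus yields
(\ref{VV}) and $E[R_n(Z_n)]=\Lambda_n+o(A_n)\sim\Lambda_n$. Steps 1 and 4 prove (ii).
\qed

\subsection{Proof of Theorem \ref{crit}}

Steps 3 and 4 above did not use $\gamma>\beta-1$. They give $E[R_n(Z_n)]=o(B_n)$ in case
(a), and $E[R_n(Z_n)]\sim\Lambda_n$ together with (\ref{VV}) in case (c). If $\alpha>1$
and $\ez_n=\ez$, the computation (\ref{Rbound}) with $1$ in place of $l_n$ gives
\begin{equation}\label{Rfixed}
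R(k,\ez k)\leq Ck^{-\gamma-1}.
\end{equation}
In case (b) we have $\alpha=\beta>1$. So (\ref{Rfixed}) and Lemma \ref{lemS}, applied on
dyadic blocks, give $E[R_n(Z_n)]=O(m^{-\gamma n})=o(B_n^*)$.

Put $(s_n,D_n)=(1,B_n^*)$ in cases (a) and (b), and $(s_n,D_n)=(l_n,B_n^*+A_n)$ in case
(c). It remains to show that $B_n=o(B_n^*)$ and $E[J_n(Z_n)]=c_nB_n^*+o(D_n)$. Let
\[
\lambda_n(t)=\ez_n^{-\beta}m^{-\gamma n}L(\ez_nt),\qquad\text{so that}\qquad
B_n^*=\sum_{k\leq m^n}\lambda_n(k)/k,\qquad\lambda_n(m^n)\sim B_n .
\]

\noindent\textit{Step 1: the two ends are negligible.} We claim that, for fixed $K$, the
ranges $[1/2,Ks_n]$ and $[m^n/K,m^n]$ contribute $o(D_n)$ both to this sum and to
$\int\lambda_n(t)\,dt/t$.

The upper range contributes $O(B_n)$. Moreover $B_n=o(B_n^*)$, since
$\sum_{m^n/N\leq k\leq m^n}\lambda_n(k)/k\sim B_n\log N$ for every $N>1$.

In cases (a) and (b) the lower range contributes $O(\lambda_n(1))$, and
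$\lambda_n(1)=o(B_n^*)$. In (b) this is the divergence of the series. In (a) it holds
because $\ez_n\to\infty$, so that
$\sum_{k\leq N}\lambda_n(k)/k\sim\lambda_n(1)\sum_{k\leq N}1/k$ for every $N$. In case
(c) we have $l_n=\ez_n^{-\alpha/(\alpha-1)+o(1)}$, so the lower range contributes at most
$\ez_n^{-\beta+o(1)}m^{-\gamma n}$. This is $o(A_n)$, because $\beta>\alpha$ is
equivalent to $\gamma\alpha/(\alpha-1)>\beta$.

The claim remains true with $K=K_n$, if $K_n\to\infty$ slowly enough. Let
$\mathcal T_n=[K_ns_n,m^n/K_n]$. Uniformly in $t\in\mathcal T_n$, we have $t\to\infty$,
$t/m^n\to0$ and $\ez_nt/b(t)\to\infty$. For the last property, note that $t/b(t)$ is
regularly varying, with negative index in case (a) and positive index in the other two
cases. In particular $\ez_nt\to\infty$, and slow variation gives
\begin{equation}\label{mid}
\int_{\mathcal T_n}\lambda_n(t)\,\frac{dt}t=B_n^*+o(D_n).
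\end{equation}

\noindent\textit{Step 2: one scale at a time.} Take a continuous $\phi\geq0$, supported in
$[1,2]$, with $\int\phi(u)\,du/u=1$. Then
\[
E[J_n(Z_n)]=\int_{1/2}^\infty e_n(t)\,\frac{dt}t,\qquad
e_n(t)=E[J_n(Z_n)\phi(Z_n/t)].
\]
Lemmas \ref{lemJ} and \ref{lemS} give
$e_n(t)\leq Ct\oF(\theta\ez_nt)(t/m^n)^\gamma\leq C\lambda_n(t)$. The range $t>m^n$
contributes at most $E[J_n(Z_n);Z_n\geq m^n]\leq m^n\oF(\theta x_n)\leq CB_n$. By Step 1,
the integral outside $\mathcal T_n$ is therefore $o(D_n)$.

For any sequence $t_n\in\mathcal T_n$, Lemma \ref{lemJ} shows that Lemma \ref{lemT}
applies to
\[
g_n(k)=\frac{J_n(k)\phi(k/t_n)}{t_n\oF(\ez_nt_n)},\qquad G(u)=u^{-\gamma}\phi(u),
\qquad\Gamma=1 .
\]
Since $t_n\oF(\ez_nt_n)(t_n/m^n)^\gamma\sim\lambda_n(t_n)$, every limit point of
$e_n(t_n)/\lambda_n(t_n)$ lies in $[c_-,c_+]$. The sequence $t_n$ was arbitrary, so
$c_--o(1)\leq e_n/\lambda_n\leq c_++o(1)$ uniformly on $\mathcal T_n$. Together with
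(\ref{mid}), this completes the proof. \qed

\subsection{Proof of Theorem \ref{rest}}

For (i) we adapt the finite variance argument of \cite{FW08}. Conditioning on the first
generation gives $P(Z_{n+1}=k)\geq p_1P(Z_n=k)$. So $m^{\gamma n}P(Z_n=k)$ increases to
$q_k$, and the limit follows by monotone convergence. Lemma \ref{lemS} gives
$\sum_{k\leq z}q_k\leq Cz^\gamma$. By Lemma \ref{lemJ} and (\ref{Rfixed}), the limit is
thus at most
\[
C\sum_{j\geq0}\big(2^{j(\gamma+1)}\oF(\theta\ez2^j)+2^{-j}\big),
\]
which is finite because $E[(X_1^+)^{1+\gamma}]<\infty$.

For (ii), note that $Z_n\to\infty$ and $\ez_nZ_n/b(Z_n)\to xW^{1-1/\alpha}$ almost surely.
Since $U$ has a continuous distribution function, $P(S_k/b(k)\geq y)\to P(U\geq y)$
uniformly in $y$. Condition on $Z_n$ and use bounded convergence. \qed

\end{document}
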